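\documentclass[12pt,a4paper]{article}

\usepackage{natbib}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Tm}{Tm}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mon}{\mathfrak C}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{Constructing Two-Cardinal Models of $\NTP$ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chang's two-cardinal problem asks whether a countable theory with an
$(\aleph_1,\aleph_0)$-model has a $(\lambda^+,\lambda)$-model for every infinite
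$\lambda$. In general this is independent of ZFC, but it is known to hold for
stable and for o-minimal theories. We prove it in ZFC for all theories without
the tree property of the second kind, and so for all NIP theories and all simple
theories. In fact we obtain a $(2^{\aleph_0},\aleph_0)$-model, and a
$(\kappa,\lambda)$-model whenever $\lambda\le\kappa<\ded\lambda$. No cardinal
above $\ded\lambda$ can be guaranteed.
\end{abstract}

\section{Introduction}

Let $T$ be a complete first order theory with a distinguished unary predicate
$P$. A model $M$ of $T$ is called a {\em $(\kappa,\lambda)$-model} if
$|M|=\kappa$ and $|P(M)|=\lambda$. By a theorem of Vaught (see
\cite{morleyvaught}), a countable theory that has such a model for some
$\kappa>\lambda\ge\aleph_0$ has an $(\aleph_1,\aleph_0)$-model. The gap-one
problem asks whether it then has a $(\lambda^+,\lambda)$-model for every infinite
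$\lambda$. \cite{chang} proved this for regular $\lambda$ under GCH, and
\cite{jensen} for all $\lambda$ under $V=L$. On the other hand \cite{mitchell}
showed, starting from a Mahlo cardinal, that it can fail for $\lambda=\aleph_1$.
Nor can one widen the gap in general. A linear order whose proper initial
segments are uniformly definable images of $P$ has at most $|P|^+$ elements.

For some theories the set theoretic difficulties disappear. A countable stable
theory with an $(\aleph_1,\aleph_0)$-model has $(\kappa,\lambda)$-models for all
infinite $\kappa\ge\lambda$ (see \cite{lachlan} and \cite{shelah}), and
\cite{bays} proved the same for o-minimal theories. This is false for NIP
theories and for simple theories. Indeed \cite{chershelah} showed that for NIP
theories a gap of $\beth_\omega$ is needed to guarantee all gaps, exactly as for
arbitrary theories. That leaves the gap-one problem for these two classes, which
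as far as we know has remained open. (For simple theories with $P$ stably
embedded, a related existence theorem has been announced by Bays, Kaplan and
Simon; see \cite{pillay}. We assume nothing about $P$.)

In this paper we solve the problem for the larger class of $\NTP$ theories. We
show in ZFC that a countable $\NTP$ theory with an $(\aleph_1,\aleph_0)$-model
has a $(\kappa,\lambda)$-model whenever $\kappa\ge\lambda$ and there is a tree
with $\lambda$ nodes and $\kappa$ branches of the same length (Theorem
\ref{main}). This covers $(\lambda^+,\lambda)$ for every $\lambda$, regular or
singular. It also covers $(2^{\aleph_0},\aleph_0)$, however large the continuum
is. The proof works for languages of cardinality up to $\lambda$. When
$\cf\kappa>\lambda$ the condition on trees is also necessary, already for the
theory of $(\mathbb R,<,\mathbb Q)$.

We follow \cite{haykazyan} in looking for a symmetric closure operator, and our
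plan resembles the one he used to construct quasiminimal models of
cardinality above $\aleph_1$. There the small definable sets determine a closure
operator, which has to be symmetric by \cite{pilovic}. The model is then
assembled from a system of small models, indexed by the finite subsets of an
independent sequence, in such a way that small sets do not grow. Haykazyan
controls the system by Skolem functions or by stability. Neither is available to
us, and we have no regular type to start from. In Section \ref{arbsec} we show
that an ideal with three simple properties is enough to control such a system,
provided the index set is the set of branches of a tree. In Section \ref{ntpsec}
we show that $\NTP$ gives the required symmetry and then such an ideal.

Two other ingredients are borrowed. The small sets we begin with are the
co-analysable sets of \cite{hhm}. The device of making elements of $P$ depend
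only on nodes of a tree comes from \cite{shelah-two}, where a
$(2^{\aleph_0},\aleph_0)$-model is obtained from an
$(\aleph_\omega,\aleph_0)$-model. We also mention \cite{bbks}, who showed that a
cofinal family of finite subsets of $\omega_1$ is not uniformly definable in an
NIP structure. Proposition \ref{independent} is in a similar spirit.

\section{Preliminaries}

We work in a monster model $\mon$ of a complete $L$-theory $T$ and put
$|T|=|L|+\aleph_0$. We write $P$ for $P(\mon)$ and assume that it is infinite.
Sets of parameters and index sets are small compared to the saturation of $\mon$.
Formulas and definable sets may have parameters, while $L$-formulas have none. A
{\em Vaughtian pair} is a proper elementary extension $M\prec N$ with
$P(M)=P(N)$. By the L\"owenheim-Skolem theorem, any $(\kappa,\lambda)$-model with
$\kappa>\lambda\ge|T|$ gives one.

\begin{definition}
A formula $\psi(x,y)$, where $x$ and $y$ are tuples, has $\TP$ if there are
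$m<\omega$ and an array $(b_{j,l}:j,l<\omega)$ such that
\begin{itemize}
\item each row $\{\psi(x,b_{j,l}):l<\omega\}$ is $m$-inconsistent;
\item for each $\eta:\omega\to\omega$ the set $\{\psi(x,b_{j,\eta(j)}):j<\omega\}$
is consistent.
\end{itemize}
The theory is $\NTP$ if no formula has $\TP$.
\end{definition}

By compactness, to establish $\TP$ it suffices to find an $N\times N$ array for
every finite $N$, with the same $\psi$ and $m$. All NIP theories and all simple
theories are $\NTP$. So is, for instance, any ultraproduct of the fields
$\mathbb Q_p$ (see \cite{chernikov}).

Next we describe the definable sets that cannot grow unless $P$ grows. In
\cite{hhm} they are called co-analysable in $P$. We use a shorter word. The three
lemmas below are essentially known, but we include their proofs.

\begin{definition}
A definable set $X\subseteq\mon$ is {\em $0$-thin} if it is finite. It is {\em
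$(k+1)$-thin} if there is a formula $R(x,y)$ such that $R(\mon,b)$ is $k$-thin for
all $b\in P$ and $X\subseteq\bigcup_{b\in P}R(\mon,b)$. A formula $\phi(x,z)$,
where $x$ is a single variable and $z$ a tuple, is {\em $k$-thin} if all its
instances $\phi(\mon,d)$ are. A set or a formula is {\em thin} if it is $k$-thin
for some $k$.
\end{definition}

Clearly $P$ is $1$-thin and $k$-thin sets are $(k+1)$-thin. An immediate
induction shows that the $k$-thin sets are closed under definable subsets and
finite unions.

\begin{lemma}
\label{thin}
\begin{enumerate}
\item If $\phi(x,z)$ is an $L$-formula and $\phi(\mon,c)$ is $k$-thin, then
$\phi(x,z)\land\theta(z)$ is $k$-thin for some $\theta\in\tp(c)$.
\item If $X$ is $(k+1)$-thin, then $X\subseteq\bigcup_{b\in P}R(\mon,b,d)$ for
some $k$-thin $L$-formula $R(x,y,w)$ and some tuple $d$.
\item If $Y$ is a $j$-thin set and $\phi(x,y_1,\dots,y_n)$ is a $k$-thin formula,
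then $\bigcup_{c\in Y^n}\phi(\mon,c)$ is $(nj+k)$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ statement 1 is clear. Assume statement 1 for $k$. Let $X$ be
$(k+1)$-thin and write the witnessing formula as $R_0(x,y,d)$, with $R_0$ an
$L$-formula. For each $b\in P$ there is $\theta_b(y,w)\in\tp(bd)$ such that
$R_0\land\theta_b$ is $k$-thin. By compactness finitely many of the formulas
$\theta_b(y,d)$ cover $P$. The conjunction $R$ of $R_0$ with the disjunction of
these $\theta_b$ gives statement 2 for $k$. If $X=\phi(\mon,c)$, then
$$\theta(z)=\exists w\forall x\,\bigl(\phi(x,z)\to\exists y\,(P(y)\land
R(x,y,w))\bigr)$$
gives statement 1 for $k+1$.

For statement 3 we may take $n=1$ and iterate. We use induction on $j$. If $j=0$,
the union is finite. If $Y\subseteq\bigcup_{b\in P}R(\mon,b)$ with each
$R(\mon,b)$ being $j$-thin, then the union is covered by the sets
$\bigcup_{c\in R(\mon,b)}\phi(\mon,c)$ for $b\in P$. These are uniformly definable
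and $(j+k)$-thin.
\end{proof}

\begin{lemma}
\label{vaught}
If $T$ has a Vaughtian pair, then $\mon$ is not thin.
\end{lemma}

\begin{proof}
Let $M\prec N$ be a Vaughtian pair. We show by induction on $k$ that
$X\cap N\subseteq M$ for every $k$-thin set $X$ definable over $M$. This is clear
for $k=0$. If $X$ is $(k+1)$-thin, take $R$ and $d$ as in Lemma \ref{thin}(2).
Since $M$ is a model, we can take $d$ in $M$. Each $a\in X\cap N$ satisfies
$R(x,b,d)$ for some $b\in P(N)\subseteq M$, and so $a\in M$ by the induction
hypothesis.
\end{proof}

Let $\cl(B)$ be the union of the thin sets definable over $B$. By Lemma
\ref{thin}(1), $a\in\cl(B)$ if and only if $a$ satisfies an instance over $B$ of a
thin $L$-formula. By Lemma \ref{thin}(3), if $b\in\cl(B)$, then
$\cl(Bb)=\cl(B)$. Hence $\cl(BB')=\cl(B)$ whenever $B'\subseteq\cl(B)$. In
particular adding elements of $P$ to a set does not change its closure.

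The operator $\cl$ need not satisfy exchange, so we have to distinguish two kinds
of sequences.

\begin{definition}
A sequence of elements $(a_i)$ of length at most $\omega$ is {\em ascending} over
$B$ if $a_i\notin\cl(Ba_{<i})$ for all $i$. A family of elements $(a_i)$ is {\em
independent} over $B$ if $a_i\notin\cl(B\cup\{a_j:j\ne i\})$ for all $i$.
\end{definition}

Both conditions are type-definable over $B$ and pass to subsequences.

\begin{lemma}
\label{extension}
Let $\bar a$ be ascending over $B$. For every $B'\supseteq B$ there is
$\bar a'\equiv_B\bar a$ which is ascending over $B'$. Consequently for every tuple
$e$ there is $e'\equiv_Be$ such that $\bar a$ is ascending over $Be'$.
\end{lemma}

\begin{proof}
Suppose that $a'_{<i}\equiv_Ba_{<i}$ has been chosen. Let $q$ be the type over
$Ba'_{<i}$ corresponding to $\tp(a_i/Ba_{<i})$. No formula in $q$ defines a thin
set, and so none is covered by finitely many thin sets. By compactness $q$ has a
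realisation $a'_i\notin\cl(B'a'_{<i})$. For the last statement take $B'=Be$ and
move $\bar a'$ back to $\bar a$ by an automorphism over $B$.
\end{proof}

Finally we name the pairs of cardinals that our construction reaches.

\begin{definition}
A pair of infinite cardinals $(\kappa,\lambda)$ with $\kappa\ge\lambda$ is a {\em
tree pair} if there are a limit ordinal $\delta$ and a set $I$ of $\kappa$
sequences of length $\delta$ such that the set of nodes
$\{\eta|_\alpha:\eta\in I,\ \alpha<\delta\}$ has at most $\lambda$ elements.
\end{definition}

If $(\kappa,\lambda)$ is a tree pair, then so is $(\kappa',\lambda)$ for
$\lambda\le\kappa'\le\kappa$. The $\omega$-sequences from $\lambda$ show that
$(\lambda^{\aleph_0},\lambda)$ is a tree pair. If $\mu$ is the least cardinal with
$2^\mu>\lambda$, then $2^{<\mu}\le\lambda$, and the binary sequences of length
$\mu$ show that $(2^\mu,\lambda)$ is a tree pair. Thus $(\lambda^+,\lambda)$ is
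always a tree pair.

\section{Arbitrary Theories}
\label{arbsec}

In this section $T$ is arbitrary. We give a condition on an ideal of definable
sets which yields $(\kappa,\lambda)$-models for all tree pairs.

\begin{definition}
Let $z$ be a finite tuple of variables and $\mathcal I$ an ideal of definable
subsets of $\mon^z$. We call its members {\em null}. A tuple $d$ is {\em generic}
over $B$ if it lies in no null set definable over $B$. A small set
$A\subseteq\mon^z$ is {\em wide} if it is contained in no null set. The ideal is
{\em good} over a set $C$ if the following hold.
\begin{enumerate}
\item[(G1)] Finite sets are null and $\mon^z$ is not.
\item[(G2)] If $d$ is generic over $B\supseteq C$, then it is generic over
$B\cup P_0$ for every small $P_0\subseteq P$.
\item[(G3)] If $d$ is generic over $B\supseteq C$, then $\tp(d/B)$ has a wide set
of realisations.
\end{enumerate}
\end{definition}

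One example is the setting of \cite{haykazyan}. There the null sets
are those outside a symmetric strongly regular type (with $P$ among them), and
infinite Morley sequences are wide. Note that in the definition of wideness the
null set may have arbitrary parameters. This is what makes (G3) a real
restriction.

For the rest of the section fix an ideal which is good over $C$. By (G1) and
compactness there is a generic tuple over $C$, and so by (G3) there is a wide set.
Wide sets are infinite.

We need names for the elements of a system of models. For every $L$-formula
$\phi(y,x_1,\dots,x_n)$ with $n\ge0$ introduce an $n$-ary function symbol
$f_\phi$. Given a set $J$, take a copy $z_j$ of the tuple $z$ for each $j\in J$,
and let $\Tm(J)$ be the set of formal terms built from these variables and
symbols. The {\em support} $\supp(\tau)$ of a term is the finite set of indices
occurring in it. A map $\rho:J'\to J$ acts on terms by substituting $z_{\rho(j)}$
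for $z_j$. A {\em valuation} is a map $v:\Tm(J)\to\mon$ such that
$$\models\exists y\,\phi(y,v(\bar\tau))\to
\phi\bigl(v(f_\phi(\bar\tau)),v(\bar\tau)\bigr)$$
for all $\phi$ and $\bar\tau$. By the Tarski-Vaught test $M_s=v(\Tm(s))$ is a
model for every $s\subseteq J$. So a valuation enumerates a system of models
indexed by the finite subsets of $J$, together with its union $M_J$.

We do not interpret the symbols $f_\phi$ as functions on $\mon$. Rather we regard
each term as a separate variable. Valuations are then the realisations of a
partial $L$-type in the variables $\Tm(J)$.

\begin{definition}
Let $J$ be finite. A {\em grid} on $J$ consists of nonempty sets $(A_j:j\in J)$
and valuations $v_\sigma$ on $\Tm(J)$, one for each $\sigma\in\prod_{j\in J}A_j$,
such that
\begin{itemize}
\item $v_\sigma(\tau)$ depends only on $\tau$ and $\sigma|_{\supp(\tau)}$;
\item for each $j\in J$ the set of all tuples $v_\sigma(z_j)$ is wide.
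\end{itemize}
The grid {\em satisfies} a set $\Sigma$ of $L$-formulas in the variables $\Tm(J)$
if every $v_\sigma$ does. It is {\em flat at $j$} if
$v_\sigma(\tau)=v_{\sigma'}(\tau)$ whenever $v_\sigma(\tau)\in P$ and
$\sigma,\sigma'$ differ only at $j$. It is {\em flat} if it is flat at every $j$.
\end{definition}

By changing one coordinate at a time, we see that in a flat grid
$v_\sigma(\tau)\in P$ implies $v_\sigma(\tau)=v_{\sigma'}(\tau)$ for all
$\sigma'$. The following lemma does the work that local isolation does in stable
theories.

\begin{lemma}
\label{flatten}
If some grid on $J$ satisfies $\Sigma$, then so does some flat grid on $J$.
\end{lemma}

\begin{proof}
It is enough to make the grid flat at a given $j$, preserving $\Sigma$ and any
flatness at other indices. Let $\Omega=\prod_{i\ne j}A_i$. For $a\in A_j$ collect
all the values in the slice at $a$ into one long tuple
$$c_a=\bigl(v_{(\xi,a)}(\tau):\xi\in\Omega,\ \tau\in\Tm(J)\bigr).$$
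Put $d_a=v_{(\xi,a)}(z_j)$, which does not depend on $\xi$. The coordinates
$c_a(\xi,\tau)$ with $j\notin\supp(\tau)$ do not depend on $a$. Let $B$ consist of
these coordinates together with $C$.

Since $\{d_a:a\in A_j\}$ is wide, there is an ultrafilter $U$ on $A_j$ such that
$\{a:d_a\in X\}\notin U$ for every null set $X$. Let $c$ realise the limit of the
types $\tp(c_a/B)$ along $U$, and let $d$ be the part of $c$ corresponding to
$z_j$. Then $d$ is generic over $B$. Let $B'$ be obtained from $B$ by adding all
the coordinates of $c$ that lie in $P$. By (G2) $d$ is generic over $B'$. By (G3)
there is a wide set $A'_j$ of realisations of $\tp(d/B')$. For each $e\in A'_j$
choose $c'_e$ with $ec'_e\equiv_{B'}dc$. Replace $A_j$ by $A'_j$ and put
$$v'_{(\xi,e)}(\tau)=c'_e(\xi,\tau).$$

Every formula over $B$ which holds of all $c_a$ holds of $c$, and hence of all
$c'_e$. This applies to the valuation axioms, to $\Sigma$, and to the formulas
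expressing flatness at an index other than $j$. It applies to the equations between
the coordinates $(\xi,\tau)$ and $(\xi',\tau)$, where $\xi$ and $\xi'$ agree on
$\supp(\tau)\setminus\{j\}$. It also shows that the terms whose support omits $j$
keep their old values. Finally $v'_{(\xi,e)}(z_j)=e$. Thus we have a grid which
satisfies $\Sigma$ and is flat at each $i\ne j$ at which the old one was.

If $c'_e(\xi,\tau)\in P$, then $c(\xi,\tau)\in P$ and so $c(\xi,\tau)\in B'$. Hence
$c'_{e'}(\xi,\tau)=c(\xi,\tau)$ for all $e'\in A'_j$. So the new grid is flat at
$j$.
\end{proof}

Once a grid is flat we can split its indices. Given a map $\rho:J'\to J$, say that
$\tau,\tau'\in\Tm(J')$ are {\em $\rho$-similar} if $\rho\tau=\rho\tau'$ and $\rho$
is injective on each of $\supp(\tau)$ and $\supp(\tau')$. Let $\Sigma(\rho)$ be
the set of formulas $P(\tau)\to\tau=\tau'$ for $\rho$-similar $\tau$ and $\tau'$.

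\begin{lemma}
\label{split}
Let $J_0\leftarrow J_1\leftarrow\dots\leftarrow J_n$ be surjections of finite sets
with $|J_0|=1$, and for $t\le n$ let $\rho_{t,n}:J_n\to J_t$ be the composite. Then
some grid on $J_n$ satisfies $\Sigma_n=\bigcup_{t\le n}\Sigma(\rho_{t,n})$.
\end{lemma}

\begin{proof}
Fix a witness for each consistent formula in one variable over $\mon$, and a
default element for the inconsistent ones. We use induction on $n$. For $n=0$ let
the single tuple $z_j$ range over a wide set, and evaluate the other terms by
recursion using the fixed witnesses. The formulas in $\Sigma_0$ are trivially
true.

Suppose that a grid $(A_j,v_\sigma)$ on $J_n$ satisfies $\Sigma_n$. By Lemma
\ref{flatten} we may assume that it is flat. Let $\rho=\rho_{n,n+1}$, and put
$A'_i=A_{\rho(i)}$ for $i\in J_{n+1}$. Let $\xi\in\prod_iA'_i$ and
$\tau\in\Tm(J_{n+1})$. If $\rho$ is injective on $\supp(\tau)$, put
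$$v'_\xi(\tau)=v_\sigma(\rho\tau),$$
where $\sigma$ is any element of $\prod_jA_j$ with $\sigma(\rho(i))=\xi(i)$ for
$i\in\supp(\tau)$. The value does not depend on the choice of $\sigma$. These
terms include the variables and are closed under subterms. The valuation axioms
hold for them, since a $\sigma$ that serves for a term serves for its subterms.
Evaluate the remaining terms by recursion using the fixed witnesses. The result is
a grid on $J_{n+1}$.

Let $\tau$ and $\tau'$ be $\rho_{t,n+1}$-similar and suppose that
$v'_\xi(\tau)\in P$. If $t=n+1$, then $\tau=\tau'$. Otherwise $\rho$ is injective
on both supports, and $\rho\tau$ and $\rho\tau'$ are $\rho_{t,n}$-similar. Choose
$\sigma$ and $\sigma'$ as above for $\tau$ and $\tau'$. Then
$$v'_\xi(\tau)=v_\sigma(\rho\tau)=v_{\sigma'}(\rho\tau)=v_{\sigma'}(\rho\tau')
=v'_\xi(\tau'),$$
where the second equality holds by flatness and the third by $\Sigma_n$.
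\end{proof}

\begin{theorem}
\label{arb-main}
Assume that $T$ has an ideal which is good over some set. Then $T$ has a
$(\kappa,\lambda)$-model for every tree pair with $\lambda\ge|T|$.
\end{theorem}

\begin{proof}
Name $\lambda$ distinct elements of $P$ by constants and add them to $C$. The
ideal remains good, and now $|P(M)|\ge\lambda$ in every model $M$.

Let $\delta$ and $I$ witness that $(\kappa,\lambda)$ is a tree pair. For
$\alpha<\delta$ let $\rho_\alpha$ be the map $\eta\mapsto\eta|_\alpha$ on $I$. Let
$\Gamma$ be the set of formulas in the variables $\Tm(I)$ consisting of
\begin{itemize}
\item the valuation axioms;
\item the formulas $z_\eta\ne z_\nu$ for distinct $\eta,\nu\in I$;
\item the sets $\Sigma(\rho_\alpha)$ for $\alpha<\delta$.
\end{itemize}
A finite part of $\Gamma$ only involves terms over a finite nonempty
$I_0\subseteq I$. The partitions of $I_0$ induced by the maps $\rho_\alpha$ form a
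finite chain under refinement, which starts with the trivial partition and ends
with the discrete one. Apply Lemma \ref{split} to the corresponding quotients
$J_0,\dots,J_n=I_0$. Since wide sets are infinite, the resulting grid has a
valuation $v_\sigma$ for which the tuples $v_\sigma(z_\eta)$ are distinct. It
satisfies the given finite part of $\Gamma$.

By compactness $\Gamma$ is realised by a valuation $v$. The model $M=v(\Tm(I))$
has cardinality $\kappa$. For every term $\tau$ there is $\alpha<\delta$ such that
$\rho_\alpha$ is injective on $\supp(\tau)$. If $v(\tau)\in P$, then $v(\tau)$ is
determined by the pair $(\alpha,\rho_\alpha\tau)$. There are at most $\lambda$
nodes and $\lambda$ function symbols, and hence at most $\lambda$ such pairs. So
$|P(M)|=\lambda$.
\end{proof}

\section{$\NTP$ Theories}
\label{ntpsec}

In this section we assume that $T$ is $\NTP$ and look for a good ideal. If $T$ has
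a Vaughtian pair, then the ideal of thin sets satisfies (G1) and (G2). The
difficulty is (G3). For the linear order from the introduction it fails, because
every small set is bounded and so lies in a thin set. In that example one of any
two elements is in the closure of the other. Our first task is to show that
$\NTP$ rules out this kind of asymmetry.

\begin{proposition}
\label{independent}
If $a\notin\cl(C)$, then $p=\tp(a/C)$ has an infinite family of realisations which
is independent over $C$.
\end{proposition}

\begin{proof}
Suppose not. We construct a formula with $\TP$ in four steps.

{\em Step 1. There is a thin formula $X(x,z)$ over $C$ such that every finite set
of realisations of $p$ is contained in $X(\mon,e)$ for some tuple $e$ of
realisations of $p$.}

Otherwise choose a finite counterexample for each thin formula over $C$, and let
$A$ be their union. No thin set definable over $C\cup p(\mon)$ contains $A$. These
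sets are closed under finite unions, so there is an ultrafilter $U$ on $A$
containing none of their traces on $A$. For $i<\omega$ let $a_i$ realise the
average type of $U$ over $CAa_{<i}$. Then $a_i$ realises $p$ and
$a_i\notin\cl(CAa_{<i})$. By assumption the sequence is not independent, and so
$S(a_i,a_{<i},a_{i+1},\dots,a_n)$ holds for some $i\le n$ and some thin formula $S$
over $C$. The average types are finitely satisfiable in $A$. So we can replace
$a_n$, then $a_{n-1}$, and so on down to $a_{i+1}$, by elements of $A$. This gives
$a_i\in\cl(CAa_{<i})$, a contradiction.

{\em Step 2. A minimal thin set.}

By Lemma \ref{extension} there is an infinite sequence of realisations of $p$
which is ascending over $C$. By Step 1 and compactness it lies in an instance of
$X$. Let $k$ be least such that some $k$-thin set contains an infinite sequence of
realisations of $p$ ascending over $C$, and let $(a_j:j<\omega)$ now denote such a
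sequence. Clearly $k>0$. By Lemma \ref{thin}(2) there are a $(k-1)$-thin
$L$-formula $R(x,y,w)$, a tuple $d$ and elements $b_j\in P$ such that
$R(a_j,b_j,d)$ holds for all $j$.

By the choice of $k$, no instance of $R$ contains an infinite sequence of
realisations of $p$ ascending over $C$. By compactness there are $m<\omega$, a
formula $\theta\in p$ and thin formulas $S_i(x,x_0,\dots,x_{i-1})$ over $C$ for
$i<m$ with the following property.
\begin{itemize}
\item[$(*)$] If $c_0,\dots,c_{m-1}$ satisfy $\theta$ and lie in one instance of
$R$, then $S_i(c_i,c_{<i})$ holds for some $i<m$.
\end{itemize}

{\em Step 3. The rows.}

Define formulas $X'(x,z)$ and $Y(x,z)$ over $C$ by
\begin{align*}
X'(\mon,e)&=\bigcup\{X(\mon,e'):e'\text{ is a tuple from }X(\mon,e)\},\\
Y(\mon,e)&=\bigcup_{i<m}\bigcup\{S_i(\mon,\bar c):\bar c\in X'(\mon,e)^i\}.
\end{align*}
They are thin by Lemma \ref{thin}(3). Put
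$$\psi(w;y,z,z')=\exists x\,\bigl(\theta(x)\land R(x,y,w)\land\lnot Y(x,z)\land
X(x,z')\bigr).$$
Call a sequence of tuples $e_0,e_1,\dots$ {\em nested} if the coordinates of $e_s$
lie in $X(\mon,e_t)$ whenever $s<t$. We claim that for a nested sequence and a
fixed $b$, the formulas $\psi(w;b,e_{2s},e_{2s+1})$ are $m$-inconsistent. Suppose
that $d'$ satisfies those with indices $s_0<\dots<s_{m-1}$, and let
$c_0,\dots,c_{m-1}$ be the witnesses for $x$. They satisfy $\theta$ and lie in
$R(\mon,b,d')$. For $h<i$ we have
$$c_h\in X(\mon,e_{2s_h+1})\subseteq X'(\mon,e_{2s_i}).$$
Hence $S_i(\mon,c_{<i})\subseteq Y(\mon,e_{2s_i})$, and so $S_i(c_i,c_{<i})$ fails
for every $i<m$. This contradicts $(*)$.

{\em Step 4. The paths.}

Fix $N<\omega$ and let $C'=Cb_0\dots b_{N-1}$. Since the $b_j$ are in $P$, the
sequence $(a_j)$ is ascending over $C'$. We construct a nested sequence
$(e_t:t<2N^2)$ of tuples of realisations of $p$, and elements $c_\nu$ for
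$\nu\in N^{j+1}$ and $j<N$, such that
$$c_{\nu|_1}\dots c_{\nu|_{j+1}}\equiv_{C'}a_0\dots a_j.$$
We use recursion on $s=jN+l$, where $j,l<N$. At stage $s$ we do the following.
\begin{itemize}
\item By Step 1 choose $e_{2s}$ such that $X(\mon,e_{2s})$ contains the coordinates
of all the earlier $e_t$.
\item For each $\nu\in N^j$ choose $c_{\nu l}$ with the required type over
$C'c_{\nu|_1}\dots c_{\nu|_j}$ and outside the thin set $Y(\mon,e_{2s})$. This is
possible by Lemma \ref{extension}, because $a_j\notin\cl(C'a_{<j})$.
\item By Step 1 choose $e_{2s+1}$ such that $X(\mon,e_{2s+1})$ contains the
coordinates of all the earlier $e_t$ and all the $c_{\nu l}$ for $\nu\in N^j$.
\end{itemize}
Put the formula $\psi(w;b_j,e_{2s},e_{2s+1})$ with $s=jN+l$ in position $(j,l)$ of
an $N\times N$ array. The rows are $m$-inconsistent by Step 3. Given
$\eta\in N^N$, we have $c_{\eta|_1}\dots c_{\eta|_N}\equiv_{C'}a_0\dots a_{N-1}$.
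So there is $d_\eta$ such that $R(c_{\eta|_{j+1}},b_j,d_\eta)$ holds for all $j<N$.
Then $d_\eta$ satisfies the formula in position $(j,\eta(j))$, with
$c_{\eta|_{j+1}}$ as the witness for $x$. Thus $\psi$ has $\TP$.
\end{proof}

If independent indiscernible sequences never lie in thin sets, then the thin sets
form a good ideal and we are done. If such a sequence does lie in a thin set, we
change the ideal. The new generic objects will be the parameters of thin sets that
contain a copy of the sequence. An independent sequence is ascending in every
enumeration, and this lets us use $\NTP$ a second time.

\begin{proposition}
\label{second}
Assume that $(a_q:q\in\mathbb Q)$ is indiscernible and independent over $C$ and is
contained in a thin set. Then there is an ideal which is good over $C$.
\end{proposition}

\begin{proof}
By Lemma \ref{thin}(1) we can write the thin set as $X(\mon,d_0)$, where $X(x,z)$ is
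a thin $L$-formula. Enumerate $\mathbb Q$ without repetitions as
$(q_i:i<\omega)$. By a {\em copy} we mean a realisation of
$\tp((a_{q_i})_{i<\omega}/C)$, and by an {\em $n$-copy} a realisation of
$\tp((a_{q_i})_{i<n}/C)$. For $B\supseteq C$ call a tuple $d\in\mon^z$ {\em
dominant} over $B$ if $X(\mon,d)$ contains a copy which is ascending over $B$. This
condition is type-definable over $B$, being a projection of a type-definable
condition. By Lemma \ref{extension}, if $d$ is dominant over $B$ and
$B'\supseteq B$, then some $d'\equiv_Bd$ is dominant over $B'$.

Declare a definable subset of $\mon^z$ null if, for some $B\supseteq C$, none of its
elements is dominant over $B$. The null sets form an ideal. By the previous
paragraph, a set definable over $B\supseteq C$ is null if and only if none of its
elements is dominant over $B$. By type-definability it follows that $d$ is generic
over $B$ if and only if it is dominant over $B$.

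The tuple $d_0$ is dominant over $C$. No $d$ is dominant over $Cd$, since
$X(\mon,d)\subseteq\cl(Cd)$. This gives (G1). Adding elements of $P$ does not
change closures, which gives (G2).

To prove (G3), let $d$ be dominant over $B$, and suppose that $r=\tp(d/B)$ has no
wide set of realisations. For an $L$-formula $W(z,w)$ and $n\ge1$, call a tuple $e$
{\em $(W,n)$-null} if there is no $d'\in W(\mon,e)$ such that $X(\mon,d')$ contains
an $n$-copy ascending over $Ce$. This property of $e$ is preserved by automorphisms
over $C$. By compactness, if $W(\mon,e)$ is null, then $e$ is $(W,n)$-null for
some $n$. We claim that there is a single pair $(W,n)$ with the following property.
\begin{itemize}
\item[$(\dagger)$] Every finite set of realisations of $r$ is contained in
$W(\mon,e)$ for some $(W,n)$-null $e$.
\end{itemize}
Indeed, otherwise we could choose a finite counterexample for each pair, and their
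union would be wide. Fix such a pair. With $\bar x=x_0\dots x_{n-1}$ put
$$\psi(\bar x;z,w)=\bigwedge_{i<n}X(x_i,z)\ \land\
\lnot\exists z'\Bigl(W(z',w)\land\bigwedge_{i<n}X(x_i,z')\Bigr).$$
We show that $\psi$ has $\TP$.

Fix $N<\omega$. For $\eta\in N^N$ choose pairwise disjoint $n$-tuples of rationals,
each with the same order type as $(q_0,\dots,q_{n-1})$. Let $u_\eta$ be the
corresponding tuple of elements $a_q$. By indiscernibility $u_\eta$ is an $n$-copy.
It is enough to find, for each $j<N$ separately, tuples $(g_l,e_l:l<N)$ such that
the formulas $\psi(\bar x;g_l,e_l)$ are pairwise inconsistent and
$\psi(u_\eta;g_l,e_l)$ holds whenever $\eta(j)=l$. These will form the $j$-th row
of the array, and $u_\eta$ will realise the path $\eta$.

So fix $j$. Let $G_l$ be the concatenation, in any order, of the tuples $u_\eta$
with $\eta(j)=l$, and let $G=G_0\dots G_{N-1}$. Thus $G$ is a finite sequence of
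elements $a_q$ with distinct indices. Every nonempty open interval of $\mathbb Q$
contains $q_i$ for infinitely many $i$. So the sequence of indices of $G$ has the
same order type as some subsequence of $(q_i:i<\omega)$. Hence every copy has a
subsequence with the same type over $C$ as $G$. Take a copy witnessing that $d$ is
dominant over $B$, and move this subsequence to $G$ by an automorphism over $C$. Let
$d^*$, $B^*$ and $r^*$ be the images of $d$, $B$ and $r$. Then $G$ is ascending over
$B^*$ and contained in $X(\mon,d^*)$, and $(\dagger)$ holds for
$r^*=\tp(d^*/B^*)$.

We choose $e_l$ and realisations $g_l$ of $r^*$ by recursion on $l$, maintaining
that $G_l\dots G_{N-1}$ is ascending over $B_l=B^*G_{<l}g_{<l}$.
\begin{itemize}
\item By $(\dagger)$ there is a $(W,n)$-null $e_l$ with
$g_0,\dots,g_{l-1}\in W(\mon,e_l)$. By Lemma \ref{extension} we may replace $e_l$
by a conjugate over $B_l$ and assume that $G_l$ is ascending over $B_le_l$.
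\item The sequence $G_{l+1}\dots G_{N-1}$ is ascending over $B_lG_l$. By Lemma
\ref{extension} there is $g_l\equiv_{B_lG_l}d^*$ such that it is ascending over
$B_lG_lg_l=B_{l+1}$. Then $g_l$ realises $r^*$ and $G_l$ is contained in
$X(\mon,g_l)$.
\end{itemize}
If $h<l$, then $g_h\in W(\mon,e_l)$. So $\psi(\bar x;g_h,e_h)$ contradicts the
second conjunct of $\psi(\bar x;g_l,e_l)$. If $\eta(j)=l$, then $u_\eta$ is a
subsequence of $G_l$. So it is contained in $X(\mon,g_l)$ and is an $n$-copy
ascending over $Ce_l$. Since $e_l$ is $(W,n)$-null, $\psi(u_\eta;g_l,e_l)$ holds.
Thus $\psi$ has $\TP$. This contradiction proves (G3).
\end{proof}

We can now put the pieces together.

\begin{theorem}
\label{main}
Let $T$ be an $\NTP$ theory with a Vaughtian pair. Then $T$ has a
$(\kappa,\lambda)$-model for every tree pair with $\lambda\ge|T|$.
\end{theorem}

\begin{proof}
By Theorem \ref{arb-main} it is enough to find a good ideal. If the hypothesis of
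Proposition \ref{second} holds for some $C$ and some sequence, we have one. Suppose
that it never holds. We check that the ideal of thin sets is good over $\emptyset$.
Here $a$ is generic over $B$ if and only if $a\notin\cl(B)$. Lemma \ref{vaught}
gives (G1), and (G2) holds because $P\subseteq\cl(\emptyset)$. Let
$a\notin\cl(B)$. By Proposition \ref{independent} the type $\tp(a/B)$ has an
infinite family of realisations independent over $B$. Independence is
type-definable, so by Ramsey's theorem and compactness it has a sequence of
realisations indexed by $\mathbb Q$ which is indiscernible and independent over $B$.
By our assumption this sequence lies in no thin set. This gives (G3).
\end{proof}

\begin{corollary}
Let $T$ be a countable $\NTP$ theory with a $(\kappa_0,\lambda_0)$-model for some
$\kappa_0>\lambda_0\ge\aleph_0$. Then $T$ has a $(\lambda^+,\lambda)$-model and a
$(\lambda^{\aleph_0},\lambda)$-model for every infinite $\lambda$. In particular it
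has a $(2^{\aleph_0},\aleph_0)$-model.
\end{corollary}

It remains to see how sharp the theorem is. Call a subset $D$ of a linear order
{\em dense} if there is an element of $D$ strictly between any two distinct points.
Recall that $\ded\lambda$ is the supremum of the cardinalities of linear orders
with a dense subset of cardinality $\lambda$.

\begin{corollary}
\label{sharp}
Let $\lambda$ be infinite and $\cf\kappa>\lambda$. The following are equivalent.
\begin{enumerate}
\item Every countable $\NTP$ theory with a Vaughtian pair has a
$(\kappa,\lambda)$-model.
\item There is a linear order of cardinality $\kappa$ with a dense subset of
cardinality $\lambda$.
\item $(\kappa,\lambda)$ is a tree pair.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that 3 implies 1. The theory of $(\mathbb R,<)$ with $P$
interpreted as $\mathbb Q$ is NIP by quantifier elimination, and it has a Vaughtian
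pair. So 1 implies 2.

That 2 implies 3 is a standard argument, which we recall. Let $D$ be dense in $K$,
with $|D|=\lambda$ and $|K|=\kappa$, and fix a well-ordering of $D$. For
$x\in K\setminus D$ define convex sets $K_\alpha\ni x$ and a binary sequence
$\eta_x$ as follows. Start with $K_0=K$ and take intersections at limits. If
$K_\alpha\cap D$ is empty, stop. Otherwise let $d_\alpha$ be its first element in
the well-ordering. Let $\eta_x(\alpha)$ record the side of $d_\alpha$ on which $x$
lies, and let $K_{\alpha+1}$ be the part of $K_\alpha$ strictly on that side.

Both $K_\alpha$ and $d_\alpha$ depend only on $\eta_x|_\alpha$. By density
$x\mapsto\eta_x$ is injective. Distinct proper initial segments of these sequences
determine distinct elements of $D$, so there are at most $\lambda$ of them. It
follows that at most $\lambda$ lengths occur, and that at most $\lambda$ of the
$\eta_x$ have successor length. As $\cf\kappa>\lambda$, there are $\kappa$ of them
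with the same limit length.
\end{proof}

If $\lambda\le\kappa<\ded\lambda$, then statement 2 holds for $\kappa^+$, and so
$(\kappa,\lambda)$ is a tree pair. Thus Theorem \ref{main} applies to all such
pairs. On the other hand the theory of $(\mathbb R,<,\mathbb Q)$ has no
$(\kappa,\lambda)$-model with $\kappa>\ded\lambda$.

\section{Conclusion}

We have determined the pairs $(\kappa,\lambda)$ to which a Vaughtian pair
transfers in every countable $\NTP$ theory, with one exception. If
$\kappa=\ded\lambda$ has cofinality at most $\lambda$, a linear order witnessing
this may only give a tree whose $\kappa$ branches have different lengths. Our
construction does not handle such trees.

The higher gaps are a more substantial question. Assume GCH, and let $T$ be a
countable $\NTP$ theory with a $(\mu^{++},\mu)$-model for some infinite $\mu$. Must
it have a $(\lambda^{++},\lambda)$-model for every infinite $\lambda$? We do not
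know the answer even for NIP theories. One might try an ideal of definable sets
whose size is bounded by $2^{|P|}$, together with a second tree built on the
branches of the first.

Finally, Theorem \ref{arb-main} makes no assumption on the theory, and $\NTP$ enters
only through the two explicit arrays in Section \ref{ntpsec}. It would be
interesting to know whether a good ideal is also necessary for the conclusion of
that theorem to hold in every forcing extension.

\end{document}
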